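\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The full $\Lambda$CDM expansion and sharp limits on acceleration from vacuum Brans-Dicke theory in $5D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
We study the FRW universes that are totally geodesic hypersurfaces of a scalar-vacuum Brans-Dicke spacetime in $5D$, with arbitrary dependence on the extra coordinate and no ghost ($\omega>-4/3$). For constant $\omega$, the exact flat $\Lambda$CDM expansion, from the radiation era to the de Sitter future, is such a hypersurface if and only if $\omega<0$. It is a surface of reflection symmetry if and only if $\omega\le-5/4$. For variable $\omega$ we show that acceleration is compatible with arbitrarily large $\omega$, contrary to an earlier claim, and we find the optimal limit on its duration. If $\omega\ge\omega_0\ge0$, a flat or closed universe accelerates with $q\ge-1$ for at most $\pi\sqrt{2/(3\omega_0+4)}+O(\omega_0^{-2})$ e-folds. An open universe can accelerate forever, but only if $\Omega_k\ge(3\omega_0+4)/(3\omega_0+6)$, and this constant is also optimal.
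\end{abstract}

PACS number(s): 04.20.Jb, 04.50.-h, 98.80.Jk

\section{Introduction}

The expansion of the universe is accelerating at present \cite{SN}, after a long period of deceleration. General relativity describes this history by the $\Lambda$CDM model, at the price of a cosmological constant of unknown origin. It is therefore of interest to know whether the same history can come from a theory with no dark energy in its action.

One candidate is Brans-Dicke theory (BD) in $5D$. Qiang et al.\ \cite{Li} obtained acceleration from it with the help of five-dimensional dust. Ponce de Leon \cite{PdL} removed the dust. Under the cylinder condition (no dependence on the extra coordinate $y$) he found power-law universes with effective $4D$ matter, and reported accelerated dust models for $-3/2<\omega<-1$. He also concluded that, in flat models, not even a variable $\omega(\phi)$ can reconcile acceleration with large $\omega$. He left open the case of curved spatial sections, the transition from deceleration to acceleration, and the effect of matter in $5D$ or on a brane. Separable $y$-dependent solutions are studied in \cite{PdL2}, where the radiation and matter eras are again separate power laws. Related reductions are given in \cite{MBD}. In \cite{Madriz}, a field $\phi(y)$ induces a cosmological term on hypersurfaces of a warped bulk.

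Once $y$-dependence is allowed, one has to specify which hypersurfaces are admissible. Otherwise there is no restriction at all, since every analytic $4D$ metric embeds locally in a BD vacuum \cite{ADLR}. Seahra and Wesson \cite{SW} pointed out that freely falling particles remain on the hypersurface, with no confining force, when its extrinsic curvature vanishes. They showed that in a Ricci-flat bulk such a totally geodesic universe can only expand as if filled with radiation. The hypersurfaces of \cite{Li,PdL} are all totally geodesic. We keep this property and drop the cylinder condition.

Our first question is for which constant $\omega$ the \emph{whole} $\Lambda$CDM history is obtained in this way. The answer, among theories without a ghost, is exactly $-4/3<\omega<0$. With reflection symmetry it is exactly $-4/3<\omega\le-5/4$. We will see that the accelerated dust models of \cite{PdL} lie instead in the range where the $5D$ scalar is a ghost.

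Our second question is how much acceleration is possible when $\omega(\phi)$ is large. We give an explicit counterexample to the incompatibility stated in \cite{PdL}. We then prove what replaces it: an optimal bound on the number of e-folds, together with an optimal curvature threshold for eternal acceleration. The closest earlier limits that we know are the finite redshift range over which a potential-free $4D$ scalar-tensor theory can imitate a cosmological constant \cite{EFP}, and the e-fold bounds for compactifications of Einstein gravity \cite{Wesley}. Like the latter, ours come from a first-order differential inequality. They need no compactness and hold for every function $\omega(\phi)$ above a given lower bound.

\section{Dimensional reduction on a totally geodesic hypersurface}

The scalar-vacuum BD equations for the metric $\gamma_{AB}$ and the field $\phi>0$ are\footnote{We use signature $(-,+,+,+,+)$, so the extra dimension is spacelike. All fields, and the function $\omega(\phi)$, are smooth. We write $H=\dot a/a$, $q=-a\ddot a/\dot a^2$, $\Omega_k=-k/\dot a^2$ and $N=\ln a$.}
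\begin{align}
G_{AB}&=\frac{\omega}{\phi^2}\Big[\nabla_A\phi\nabla_B\phi-\tfrac12\gamma_{AB}(\nabla\phi)^2\Big]+\frac1\phi\big(\nabla_A\nabla_B\phi-\gamma_{AB}\nabla^2\phi\big),\label{FE}\\
0&=\nabla^A\big(\sqrt{3\omega+4}\,\nabla_A\phi\big).\label{wave}
\end{align}
In terms of $\tilde\gamma_{AB}=\phi^{2/3}\gamma_{AB}$ and $d\psi=\sqrt{\omega+4/3}\;d\phi/\phi$ they take the Einstein form
\begin{equation}\label{EF}
\tilde R_{AB}=\partial_A\psi\,\partial_B\psi,\qquad \tilde\nabla^2\psi=0 .
\end{equation}
The kinetic term has the right sign when $\omega>-4/3$, which we assume from now on. This is stronger than the $4D$ condition $\omega>-3/2$ used in \cite{PdL}. The dust models of that paper have $a\propto t^l$ and $3\omega+4=4(1-3l)/(2-3l)^2$, so those that accelerate contain a ghost.

Let $\Sigma$ be a hypersurface with unit normal $n$ and induced metric
\begin{equation}
ds^2=-dt^2+a^2(t)\,d\ell_k^2,\qquad t\in I .
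\end{equation}
Here $I$ is an open interval and $d\ell_k^2$ is the $3$-metric of curvature $k=0,\pm1$. The scalar curvature of $\Sigma$ is ${\cal R}=6(\dot H+2H^2+k/a^2)$. We suppose that $\phi$ and its normal derivative depend only on $t$ along $\Sigma$, and put
\begin{equation}
Z=\dot\phi/\phi,\qquad Y=n^A\nabla_A\phi/\phi,\qquad X=Z+3H .
\end{equation}
We call the embedding \emph{geodesic} if the extrinsic curvature vanishes, and \emph{symmetric} if in addition $Y=0$. The second case covers the cylinder condition and the fixed surface of any reflection $y\to-y$.

For a geodesic embedding the Gauss and Codazzi equations give $G_{nn}=-{\cal R}/2$ and $G_{nt}=0$. We also have
\[
\nabla_n\nabla_n\phi-\nabla^2\phi=\ddot\phi+3H\dot\phi,\qquad \nabla_t\nabla_n\phi=\partial_t(\phi Y).
\]
Therefore the $nn$ and $nt$ components of (\ref{FE}) are
\begin{align}
\dot Z+\Big(1+\frac\omega2\Big)Z^2+3HZ+\frac{\cal R}{2}&=-\frac\omega2Y^2,\label{C1}\\
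\dot Y+(\omega+1)ZY&=0.\label{C2}
\end{align}
Neither $d\omega/d\phi$ nor the scale factor of the extra dimension appears here. The term $\omega Y^2$ is the induced cosmological term noticed in \cite{Madriz}.

Our upper bounds will be derived under the following hypothesis, in which $\omega_0>-4/3$ is a constant.
\begin{quote}
(A) \emph{The embedding is geodesic, $\omega(\phi)\ge\omega_0$ along $\Sigma$, and either $Y=0$ or $\omega_0\ge0$.}
\end{quote}
Under (A) the right side of (\ref{C1}) is non-positive, and the left side does not increase when $\omega$ is replaced by $\omega_0$. With $b\equiv3\omega_0+4>0$ this gives
\begin{equation}\label{Ric}
\dot X\le-{\cal Q}(X,H)-\frac{3k}{a^2},\qquad {\cal Q}(X,H)=\frac{b+2}{6}X^2-(b-1)XH+\frac{3b}{2}H^2 .
\end{equation}
For $Y=0$ and $\omega=\omega_0$, equality in (\ref{Ric}) is the same as (\ref{C1}).

\section{Brans-Dicke cosmology in $5D$}

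We now show that \emph{every solution of (\ref{C1})-(\ref{C2}) comes from a $5D$ scalar-vacuum, defined in a neighbourhood of the whole of $\Sigma$.} The argument is of Campbell-Magaard type \cite{ADLR,SW}, but the FRW symmetry makes analyticity unnecessary.

We look for the solution in the form
\begin{equation}
\phi^{2/3}dS^2=e^{2\lambda}(-dt^2+dy^2)+W^{2/3}d\ell_k^2 ,
\end{equation}
where $\lambda$, $W$ and $\psi$ depend on $u=t-y$ and $v=t+y$. The spatial components of (\ref{EF}), the wave equation and the $uv$ component read
\begin{align}
W_{uv}&=-\tfrac32k\,e^{2\lambda}W^{1/3},\nonumber\\
(W\psi_u)_v+(W\psi_v)_u&=0,\label{evol}\\
2\lambda_{uv}&=-3W^{-1/3}(W^{1/3})_{uv}-\psi_u\psi_v .\nonumber
\end{align}
After the first equation is substituted in the third, this is a semilinear wave system in two variables. We may use $y$ as the evolution variable, with the following data at $y=0$:
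\begin{equation}\label{data}
\begin{aligned}
W&=\phi a^3, & \lambda&=\tfrac13\ln\phi, & \psi&=\psi(\phi),\\
W_y&=WY, & \lambda_y&=\tfrac13Y, & \psi_y&=\sqrt{\omega+4/3}\;Y .
\end{aligned}
\end{equation}
Local existence and uniqueness give a smooth solution on a union of small characteristic diamonds that are centred on $y=0$ and cover it. We take them so small that $W>0$ and $\phi$ can be recovered from $\psi$. By (\ref{data}), at $y=0$ we have $dS^2=ds^2+dy^2$, the $y$-derivatives of the metric vanish, and $\phi_y/\phi=Y$.

It remains to check the other field equations. By (\ref{evol}), the tensor ${\cal E}_{AB}=\tilde R_{AB}-\partial_A\psi\partial_B\psi$ can have only the components ${\cal E}_{uu}$ and ${\cal E}_{vv}$. It is traceless, so it equals the difference of the two sides of the Einstein equations for $\tilde\gamma$, which is also the difference of the two sides of (\ref{FE}). Since $\tilde\nabla^2\psi=0$, the Bianchi identity makes it divergence-free:
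\[
(W{\cal E}_{uu})_v=0,\qquad (W{\cal E}_{vv})_u=0 .
\]
At $y=0$, equations (\ref{C1}) and (\ref{C2}) say that ${\cal E}_{yy}={\cal E}_{uu}+{\cal E}_{vv}$ and ${\cal E}_{ty}={\cal E}_{vv}-{\cal E}_{uu}$ vanish. Hence ${\cal E}_{AB}=0$ throughout, as required. When $Y=0$, uniqueness shows that the solution is even in $y$.

If $k=0$, $Y=0$ and $\omega$ is constant, the solution is global. Indeed, with $W_0=\phi a^3$,
\begin{equation}\label{global}
W=\tfrac12\left[W_0(t-y)+W_0(t+y)\right]>0 .
\end{equation}
The equation for $\psi$ is then linear with smooth coefficients, $\lambda$ follows by quadrature, and $\phi$ is an exponential of $\psi$. The solution is thus smooth on the entire region $u,v\in I$, whose events can both send light to $\Sigma$ and receive light from it.

\medskip
For constant $\omega$, equation (\ref{C2}) gives $Y=c\,\phi^{-(\omega+1)}$ with $c$ constant. In terms of $\chi=\phi^{(\omega+2)/2}$, equation (\ref{C1}) becomes
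\begin{equation}\label{master}
L_\omega\chi\equiv\ddot\chi+3H\dot\chi+\kappa{\cal R}\chi=C\chi^\nu,\qquad \kappa=\frac{\omega+2}{4},\quad \nu=-\frac{3\omega+2}{\omega+2},
\end{equation}
where $C=-\kappa\omega c^2$. If $\omega<0$, then $C$ can be any non-negative number. The embedding problem is thus reduced to finding a \emph{positive} solution of (\ref{master}) on $I$.

We will use a classical fact of Sturm theory \cite{Hartman}: if $L_\omega\chi_0\le0$ for some $\chi_0>0$ on $I$, then $L_\omega\chi=0$ has a positive solution on $I$. To see this, suppose that a solution $\chi$ is positive between two zeros. The quantity $a^3(\dot\chi\chi_0-\chi\dot\chi_0)$ is non-decreasing there, yet it is positive at the first zero and negative at the second, which is impossible. Now take solutions that vanish at times $t_j\to\inf I$ and are positive afterwards, normalized by $\chi^2+\dot\chi^2=1$ at a fixed time. A subsequence converges to a non-negative, non-trivial solution, which is positive by uniqueness. The same proof applies to $L_\omega-C$.

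Inequality (\ref{Ric}) says precisely that $L_{\omega_0}\phi^{(\omega_0+2)/2}\le0$. Consequently:
\begin{quote}
(B) \emph{A history $a(t)$ has an embedding obeying (A), for some function $\omega(\phi)$, if and only if $L_{\omega_0}\chi=0$ has a positive solution on $I$. In that case it has a symmetric embedding with constant $\omega=\omega_0$.}
\end{quote}

\section{Effective $\Lambda$CDM cosmology in $4D$}

We now take $k=0$, $I=(0,\infty)$ with $a\to0$ as $t\to0$, and
\begin{equation}\label{LCDM}
H^2=\rho_r+\rho_m+\rho_\Lambda,\qquad \rho_r\propto a^{-4},\quad\rho_m\propto a^{-3},\quad\rho_\Lambda=\mbox{constant},
\end{equation}
where the three terms are positive and otherwise arbitrary. They describe effective matter only, since there are no sources in $5D$. In this section we prove that \emph{for constant $\omega>-4/3$ the history (\ref{LCDM}) has a geodesic embedding if and only if $\omega<0$, and a symmetric one if and only if $\omega\le-5/4$.}

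We begin with the obstruction, in a general form that will be needed later. Assume (A) with $\omega_0>-5/4$, that is, $b>1/4$. Let $k\ge0$, and let $a(t)$ be any history that extends to $t=\infty$. The discriminant of ${\cal Q}$ is $1-4b<0$, so ${\cal Q}$ is positive definite and $\dot X\le-\epsilon X^2$ for some $\epsilon>0$. A negative $X$ would reach $-\infty$ in finite time. Therefore $X\ge0$.

For $t>0$ put $x=tX$ and $h=tH$, and consider the convex function
\[
f(h)=\min_x\,[{\cal Q}(x,h)-x]=\frac{3}{2(b+2)}\left[(4b-1)h^2-2(b-1)h-1\right].
\]
Its positive root is
\begin{equation}\label{l}
l=\frac{1}{\sqrt{b(b+2)}+1-b},\qquad \frac12<l<\frac23 .
\end{equation}
Let $\mu>0$ be the reciprocal of its slope at $l$. By convexity, $h-l\le\mu f(h)$ for all $h$. Using (\ref{Ric}) we get
\[
t\frac{d}{dt}\left[\ln a-l\ln t+\mu x\right]\le h-l-\mu\left[{\cal Q}(x,h)-x\right]\le0 .
\]
Since $x\ge0$, at late times
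\begin{equation}\label{growth}
a(t)\le\mbox{constant}\times t^{\,l}.
\end{equation}
This excludes the exponential growth of (\ref{LCDM}). Taking $\omega_0=\omega$, we have ruled out geodesic embeddings for $\omega\ge0$ and symmetric ones for $\omega>-5/4$.

We turn to existence. For the history (\ref{LCDM}),
\[
{\cal R}=6(1-q)H^2=3\rho_m+12\rho_\Lambda,\qquad 1+q=\frac{4\rho_r+3\rho_m}{2H^2}.
\]
Thus ${\cal R}$ is positive and decreasing, and $-1<q<1$. Moreover, $2(1+q)$ is the mean of the numbers $4,3,0$ with weights $\rho_i/H^2$, and its derivative with respect to $N$ is minus their variance. Hence $q'$ is negative and bounded, where a prime denotes $d/dN$.

Two substitutions will be useful. The first is $\chi=a^{-3/2}g$, which gives
\begin{equation}\label{U}
a^{3/2}L_\omega\chi=\ddot g+Ug,\qquad U=\tfrac32(\omega+1)\dot H+3\left(\omega+\tfrac54\right)H^2 .
\end{equation}
Note that $g=\sqrt t$ satisfies $\ddot g+Ug\le0$ whenever $U\le1/(4t^2)$. The second, for $\omega\ne-1$, is $\chi=H^\sigma w$ with
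\[
\sigma=\frac{2}{\nu-1}=-\frac{\omega+2}{2(\omega+1)},\qquad s=\sigma(1+q).
\]
It gives
\begin{align}
L_\omega\chi&=H^{\sigma+2}\left[w''+(2-q-2s)w'+Bw\right],\label{w}\\
B&=s^2-(2-q)s+6\kappa(1-q)-\sigma q',\nonumber
\end{align}
while $\chi^\nu=H^{\sigma+2}w^\nu$. There are four ranges of $\omega$, treated below as I-IV.

\paragraph{I: $-4/3<\omega\le-5/4$.}
Here we take $C=0$. By (B) it is enough to treat $\omega=-5/4$, where $U=3\varepsilon/8$ with
\[
\varepsilon=-\dot H=\tfrac12(3\rho_m+4\rho_r),\qquad \dot\varepsilon=-\tfrac12H(9\rho_m+16\rho_r).
\]
The Cauchy-Schwarz inequality gives $H^2(9\rho_m+16\rho_r)\ge4\varepsilon^2$, and clearly $9\rho_m+16\rho_r\ge6\varepsilon$. Multiplying these, we find $\dot\varepsilon^2\ge6\varepsilon^3$, that is, $d\varepsilon^{-1/2}/dt\ge\sqrt{3/2}$. Integration from $t=0$ yields $\varepsilon\le2/(3t^2)$, so $U\le1/(4t^2)$. By the Sturm argument, $L_\omega\chi=0$ has a positive solution. The embedding is symmetric, and by (\ref{global}) the bulk is smooth on all of $|y|<t$.

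\paragraph{II: $-5/4<\omega<-1$.}
Here we take $C=1$. We have $\nu>1$, $\sigma>3/2$ and $6\kappa>9/8$. The function $B$ is bounded, and we claim that it is also bounded away from zero. The term $-\sigma q'$ is positive. For $-1\le q\le1/2$ we have $(2-q)^2\le\frac92(1-q)$, so
\[
B\ge6\kappa(1-q)-\tfrac14(2-q)^2\ge\tfrac12\left(6\kappa-\tfrac98\right)>0 .
\]
For $1/2\le q\le1$ we have $s>9/4$ and $2-q\le3/2$, so $B\ge s(s-3/2)>27/16$.

Thus $0<B_1\le B\le B_2$ for some constants. By (\ref{w}), the functions $\chi_i=B_i^{1/(\nu-1)}H^\sigma$ satisfy
\[
0<\chi_1\le\chi_2,\qquad L_\omega\chi_1\ge\chi_1^\nu,\qquad L_\omega\chi_2\le\chi_2^\nu .
\]
In the variable $\tau=\int dt/a^3$, equation (\ref{master}) has the form $\chi_{\tau\tau}={\cal F}(\tau,\chi)$. The theorem of lower and upper solutions \cite{DCH} states that, if ${\cal F}$ is continuous and $\chi_1\le\chi_2$ obey $\chi_{1,\tau\tau}\ge{\cal F}(\tau,\chi_1)$ and $\chi_{2,\tau\tau}\le{\cal F}(\tau,\chi_2)$ on a compact interval, then there is a solution between $\chi_1$ and $\chi_2$ on that interval. We apply it to intervals that exhaust $I$. The solutions and their second derivatives are locally uniformly bounded, hence so are their first derivatives. A diagonal subsequence converges to a solution on $I$ with $\chi\ge\chi_1>0$.

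\paragraph{III: $\omega=-1$.}
Now $\nu=1$, and (\ref{master}) reads $\ddot g+(\frac34H^2-C)g=0$. Since $tH\to1/2$ as $t\to0$, there is a time $t_1$ such that $\frac34H^2\le1/(4t^2)$ for $t\le t_1$. We choose $C=\frac34H^2(t_1)$. As $H$ decreases, $\frac34H^2-C\le1/(4t^2)$ for all $t$, and the Sturm argument gives a positive solution.

\paragraph{IV: $-1<\omega<0$.}
Here we take $C=1$. We have $-1<\nu<1$ and $\sigma<0$. The coefficients in (\ref{w}) are rational functions of $a$, regular at $a=0$. Together with $a'=a$, equation (\ref{master}) is therefore a smooth autonomous system for $(w,w',a)$. It has the fixed point
\[
a=0,\qquad w'=0,\qquad w^{\nu-1}=B_0\equiv4\sigma^2-2\sigma>0 .
\]
In the invariant plane $a=0$ the linearized equation is $\delta''+(1-4\sigma)\delta'+(1-\nu)B_0\delta=0$. Both of its exponents have negative real part, and the third eigenvalue is $+1$. The unstable manifold is thus a curve transverse to that plane. Its branch with $a>0$ is a positive solution for small $t$, which tends to the fixed point as $t\to0$.

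To continue this solution we use
\[
E=\tfrac12\dot\chi^2+\tfrac12\kappa{\cal R}\chi^2-\frac{\chi^{\nu+1}}{\nu+1},\qquad \dot E=-3H\dot\chi^2+\tfrac12\kappa\dot{\cal R}\chi^2\le0 .
\]
As $t\to0$,
\[
\frac{E}{H^2\chi^2}\to2\sigma^2-\frac{4\sigma^2-2\sigma}{\nu+1}<0,
\]
because $0<\nu+1<2$ and $\sigma<0$. Hence $E(t_1)<0$ at some early time $t_1$. For $t\ge t_1$ we then have
\[
\frac{\chi^{\nu+1}}{\nu+1}\ge|E(t_1)|+\tfrac12\dot\chi^2+6\kappa\rho_\Lambda\chi^2 .
\]
This keeps $\chi$ away from $0$ and $\infty$, and it bounds $\dot\chi$. The solution therefore exists and is positive for all $t$.

\medskip
Thus, for every constant $\omega$ in $(-4/3,0)$, a single ghost-free $5D$ scalar-vacuum contains the radiation era, the matter era, the onset of acceleration and the de Sitter future, exactly as in (\ref{LCDM}). No $\omega\ge0$ allows this.

\section{$5D$ scalar-vacuum Brans-Dicke theory with variable $\omega$}

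In this section we ask how much acceleration a large $\omega(\phi)$ permits. We find that it permits any rate of acceleration, but only for a short time, unless the universe is open and dominated by curvature.

\paragraph{Acceleration at arbitrarily large $\omega$.}
Let $a(t)$ be arbitrary and $d\eta=dt/a$. Put $F=\frac12\sin2\eta,\ \eta,\ \frac12\sinh2\eta$ for $k=1,0,-1$, and work where $F>0$. The metric $F(-d\eta^2+d\ell_k^2)+dy^2$, with $\psi_\eta=\pm\sqrt{3/2}/F$, solves (\ref{EF}). It is the familiar massless-scalar universe times a line. Transforming back to the BD frame, as is done in $4D$ in \cite{MW}, we get
\begin{equation}\label{cyl}
dS^2=-dt^2+a^2d\ell_k^2+\phi^{-2/3}dy^2,\qquad \phi=\frac{F^{3/2}}{a^3},\qquad 3\omega+4=\frac{2}{\xi^2},
\end{equation}
where $\xi=2F\dot a-F_\eta$. Since $\phi_\eta/\phi=-3\xi/(2F)$, the field is monotonic wherever $\xi\ne0$. There (\ref{cyl}) defines a function $\omega(\phi)>-4/3$ and solves (\ref{FE})-(\ref{wave}), with the cylinder condition.

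Consider any instant at which $\dot a>0$, $\ddot a>0$ and $\Omega_k<1$. We can choose the origin of $\eta$ so that $\xi=0$ at that instant, because $F_\eta/2F$ takes every positive value for $k\ge0$ and every value above $1$ for $k=-1$. At this zero,
\[
\xi_\eta=4F(\dot a^2+k)+2Fa\ddot a>0 .
\]
Just after it, the universe accelerates and $\omega$ is as large as we please. For example, $k=0$, $a=e^t$ and $\eta=1-1/a$ give
\begin{equation}\label{counter}
\phi=\frac{(a-1)^{3/2}}{a^{9/2}},\qquad \omega=-\frac43+\frac{2}{3(2a-3)^2},\qquad a>\frac32 .
\end{equation}
Here $q=-1$ throughout, while $\omega\to\infty$ as $a\to3/2$.

For $k=0$, (\ref{cyl}) is the member $\bar c_2=3/2$, $\bar c_3=1/2$ of family I in section 5 of \cite{PdL}. Thus (\ref{counter}) contradicts the conclusion drawn there from that same family. The function $a(t)$ in that family is free, and the wave equation holds automatically, so it cannot determine $q$ as a function of $\omega$.

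We note that (\ref{cyl}) also realizes all of (\ref{LCDM}) with a compact extra dimension, if $\omega$ is allowed to vary. With $\eta=0$ at the big bang, $d(1/\dot a)/d\eta=q<1$ gives $\eta\dot a>1$. Hence $\xi>1$ at all times, and $y$ may be made periodic.

\paragraph{Duration of the acceleration.}
Assume (A). Suppose that on an interval $[t_1,t_2]$ we have
\[
H>0,\qquad -q_*\le q\le0,\qquad \Omega_k\le\Omega,
\]
where the constants $\Omega$ and $q_*$ satisfy
\begin{equation}\label{range}
0\le\Omega<\frac{b}{b+2},\qquad 0<q_*<b+D,\qquad D\equiv\sqrt{(b+2)(b-2\Omega)} .
\end{equation}
For flat and closed universes we can take $\Omega=0$. Then $q_*=1$ is allowed for every $\omega_0>-5/4$. In terms of $z=X/H$, inequality (\ref{Ric}) reads
\begin{equation}\label{z}
-\frac{dz}{dN}\ge\frac{b+2}{6}z^2-(b+q)z+\frac{3b}{2}-3\Omega_k\ \ge\ P(z),
\end{equation}
where
\[
P(z)=\frac{b+2}{6}z^2-bz+q_*\min(z,0)+\frac{3b}{2}-3\Omega .
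\]
Conditions (\ref{range}) imply $b<D$ and $|q_*-b|<D$, so $P$ is positive everywhere. Since $z$ is finite at $t_1$ and $t_2$, we obtain
\begin{equation}\label{N}
\ln\frac{a(t_2)}{a(t_1)}<N_*\equiv\int_{-\infty}^{\infty}\frac{dz}{P(z)}=J(b)+J(q_*-b),\qquad J(\beta)=\frac{2\arccos(-\beta/D)}{\sqrt{D^2-\beta^2}} .
\end{equation}
For $\Omega=0$ we have $J(b)+J(-b)=\pi\sqrt{2/b}$. Also $dJ/d\beta=O(b^{-2})$ at a bounded distance from $\beta=-b$. Therefore, at fixed $q_*$,
\begin{equation}\label{Nlarge}
N_*=\pi\sqrt{\frac{2}{3\omega_0+4}}+O(\omega_0^{-2}).
\end{equation}

For $k=0$ and $\Omega=0$ the bound (\ref{N}) cannot be improved. To see this, take $\omega=\omega_0$ and $Y=0$. Choose a smooth function $q(z)$ with values in $[-q_*,0)$, and solve (\ref{z}) with equality in its first step. Then define
\[
\frac{d\ln H}{dN}=-(1+q),\qquad dt=\frac{dN}{H},\qquad \frac{d\ln\phi}{dN}=z-3 .
\]
These functions solve (\ref{C1})-(\ref{C2}), so by section 3 they come from a $5D$ solution. Now let $q(z)$ tend to $0$ for $z>0$ and to $-q_*$ for $z<0$. By dominated convergence, with majorant $1/P$, the total number of e-folds tends to $N_*$.

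The restriction on $q_*$ is needed too. For $k=0$ and constant $q\le-(b+D)$, the quadratic in (\ref{z}) has a real zero. This gives a phantom power law with infinitely many e-folds, which ends in a singularity at finite time.

For $q_*=1$ and $\Omega=0$, we find $N_*\approx0.105$ for the value $\omega_0=600$ considered in \cite{PdL}, and $N_*\approx0.013$ for the Cassini value $\omega_0=4\times10^4$ \cite{Cassini}. By comparison, a flat $\Lambda$CDM universe with $\Omega_m=0.3$ has already accelerated for $\frac13\ln(14/3)\approx0.51$ e-folds.

\paragraph{Spatial curvature at late times.}
Assume (A) with $\omega_0>-5/4$, and suppose that the history extends to $t=\infty$. We now put no lower bound on $q$. For $k=0$, eternal acceleration is excluded by (\ref{growth}).

For $k=1$ there is no such history at all. Indeed, $X\ge0$ and $\dot X\le-\epsilon X^2$ give $X=O(1/t)$. On the other hand, (\ref{Ric}) and (\ref{growth}) give
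\[
X(t)\ge3\int_t^\infty\frac{dt'}{a^2}\ge\mbox{positive constant}\times t^{1-2l},
\]
which contradicts this because $l<1$.

For $k=-1$, suppose that $\dot a>0$ and $\ddot a\ge0$ for $t\ge t_1$. Then $\dot a$ increases to a limit $\dot a_\infty$. If this limit were infinite, then for any $\delta>0$ we would eventually have $3/a^2\le\delta H^2$. For small $\delta$ the form ${\cal Q}-\delta H^2$ is still positive definite. The proof of (\ref{growth}) applies to it, with an exponent that is close to (\ref{l}) and hence below $1$. This contradicts the growth of $a$, which is at least linear.

Thus $\dot a_\infty$ is finite, $tH\to1$ and $t^2/a^2\to\dot a_\infty^{-2}$. For $x=tX$, inequality (\ref{Ric}) becomes
\begin{equation}\label{open}
t\dot x\le-\left[\frac{b+2}{6}x^2-bx+\frac{3b}{2}-\frac{3}{\dot a_\infty^{2}}\right]+o(1)\,(1+|x|).
\end{equation}
The bracket is smallest at $x_0=3b/(b+2)$, where it equals $3[b/(b+2)-\dot a_\infty^{-2}]$. If this were positive, the right side would eventually be less than a negative multiple of $1+x^2$, and $x$ would diverge in finite time. Since $\Omega_k\ge\dot a_\infty^{-2}$, we conclude that
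\begin{equation}\label{Omega}
\Omega_k\ge\frac{3\omega_0+4}{3\omega_0+6}\qquad\mbox{for all }t\ge t_1 .
\end{equation}

This constant is optimal. Take $a=\dot a_\infty\sqrt{t^2+1}$ with any $\dot a_\infty^{-2}>b/(b+2)$, and set $\omega=\omega_0$ and $Y=0$. Then (\ref{open}) holds with equality. At late times $\dot x$ is positive at $x_0$ and negative for large $x$. A solution started above $x_0$ at a late enough time therefore stays bounded forever. By section 3 it gives an eternally accelerating open universe with $\Omega_k\to\dot a_\infty^{-2}$.

\paragraph{Matter in $5D$ or on a brane.}
The bounds (\ref{growth}), (\ref{N}) and (\ref{Omega}) use nothing but (\ref{Ric}), which survives the addition of ordinary matter. Matter in $5D$ adds $-8\pi T_{nn}/\phi$ to the right side of (\ref{C1}). Hence (\ref{Ric}) still follows from (A) if the pressure $T_{nn}$ along the extra dimension is non-negative, as it is for the dust of \cite{Li}.

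Alternatively, let $\Sigma$ be a $Z_2$-symmetric brane in the scalar-vacuum, with $\omega\ge\omega_0$, total density $\rho$ and pressure $p$. The Gauss equation for $\tilde\gamma$ gives
\[
2\phi^{-2/3}\left[\dot Z+\left(1+\frac\omega2\right)Z^2+3HZ+\frac{\cal R}2\right]=\tilde K^2-\tilde K_{\mu\nu}\tilde K^{\mu\nu}-(\tilde n^A\partial_A\psi)^2 .
\]
By the Israel conditions, $\tilde K^2-\tilde K_{\mu\nu}\tilde K^{\mu\nu}$ is a negative multiple of $\rho(\rho+3p)$ \cite{BDL}. Therefore (\ref{Ric}) holds whenever $\rho\ge0$ and $\rho+3p\ge0$.

\section{Summary}

We have asked which FRW universes can be totally geodesic hypersurfaces of a ghost-free BD scalar-vacuum in $5D$. The problem reduces to the two ordinary differential equations (\ref{C1})-(\ref{C2}). For constant $\omega$, the complete flat $\Lambda$CDM history occurs exactly when $-4/3<\omega<0$, and it occurs with reflection symmetry exactly when $-4/3<\omega\le-5/4$. This should be contrasted with the Ricci-flat bulk, which allows only the radiation-like expansion \cite{SW}, and with the separate power-law eras of \cite{PdL,PdL2}.

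A large variable $\omega$ does not forbid acceleration, for any sign of the spatial curvature, but it limits the duration. For $\omega\ge\omega_0\ge0$ the number of e-folds obeys (\ref{N}), which is optimal for flat universes and falls off as $\omega_0^{-1/2}$. Eternal acceleration requires an open universe with the curvature (\ref{Omega}). This settles the question about $k\ne0$ raised in \cite{PdL}. The bounds are unchanged by dependence on the extra coordinate, or by ordinary matter in $5D$ or on a brane.

Several questions remain. We have determined which histories the theory admits, not which ones it prefers, and the densities in (\ref{LCDM}) enter as data. For constant $\omega\le-5/4$ the bulk is smooth wherever it can exchange signals with $\Sigma$, but for $-5/4<\omega<0$ we have constructed it only in a neighbourhood of $\Sigma$. Singularities may occur farther away, as they do for curved walls in a bulk with a massless scalar \cite{KSS}. Our only $\Lambda$CDM solution with a compact extra dimension is (\ref{cyl}), in which $\omega$ varies. Finally, we have not studied perturbations or the local gravitational field on $\Sigma$, so we make no claim that these models pass solar system tests.

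\begin{thebibliography}{99}
\bibitem{SN} A. G. Riess et al., Astron. J. {\bf 116}, 1009 (1998); S. Perlmutter et al., Astrophys. J. {\bf 517}, 565 (1999).
\bibitem{Li} L. Qiang, Y. Ma, M. Han and D. Yu, \emph{5-dimensional Brans-Dicke theory and cosmic acceleration}, arXiv:gr-qc/0411066.
\bibitem{PdL} J. Ponce de Leon, \emph{Late time cosmic acceleration from vacuum Brans-Dicke theory in 5D}, arXiv:0912.1026.
\bibitem{PdL2} J. Ponce de Leon, \emph{Brans-Dicke cosmology in 4D from scalar-vacuum in 5D}, arXiv:1001.1961.
\bibitem{MBD} J. E. Madriz Aguilar, C. Romero and A. Barros, arXiv:0705.0548; A. F. Bahrehbakhsh, M. Farhoudi and H. Shojaie, arXiv:1005.2501; S. M. M. Rasouli, M. Farhoudi and P. V. Moniz, Class. Quantum Grav. {\bf 31}, 115002 (2014).
\bibitem{Madriz} J. E. Madriz Aguilar, J. Zamarripa, A. Peraza and J. A. Licea, \emph{$\Lambda(t)$CDM and the present accelerating expansion of the universe from 5D scalar vacuum}, arXiv:1706.08886.
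\bibitem{ADLR} E. Anderson, F. Dahia, J. E. Lidsey and C. Romero, \emph{Embeddings in spacetimes sourced by scalar fields}, arXiv:gr-qc/0111094.
\bibitem{SW} S. S. Seahra and P. S. Wesson, \emph{Application of the Campbell-Magaard theorem to higher-dimensional physics}, arXiv:gr-qc/0302015.
\bibitem{EFP} G. Esposito-Far\`ese and D. Polarski, \emph{Scalar-tensor gravity in an accelerating universe}, arXiv:gr-qc/0009034.
\bibitem{Wesley} D. H. Wesley, \emph{Oxidised cosmic acceleration}, arXiv:0802.3214; P. J. Steinhardt and D. Wesley, Phys. Rev. D {\bf 79}, 104026 (2009).
\bibitem{Hartman} P. Hartman, \emph{Ordinary Differential Equations} (Wiley, 1964), chapter XI.
\bibitem{DCH} C. De Coster and P. Habets, \emph{Two-Point Boundary Value Problems: Lower and Upper Solutions} (Elsevier, 2006).
\bibitem{MW} J. P. Mimoso and D. Wands, \emph{Massless fields in scalar-tensor cosmologies}, arXiv:gr-qc/9405025.
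\bibitem{Cassini} B. Bertotti, L. Iess and P. Tortora, Nature {\bf 425}, 374 (2003).
\bibitem{BDL} P. Bin\'etruy, C. Deffayet and D. Langlois, Nucl. Phys. B {\bf 565}, 269 (2000).
\bibitem{KSS} S. Kachru, M. Schulz and E. Silverstein, \emph{Bounds on curved domain walls in 5d gravity}, arXiv:hep-th/0002121.
\end{thebibliography}

\end{document}
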